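\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\newtheorem*{thmC}{THEOREM C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\AAA}{{\sf A}}
\newcommand{\SSS}{{\sf S}}
\newcommand{\FB}{{\mathbf F}}
\newcommand{\CB}{{\mathbf C}}
\newcommand{\ZB}{{\mathbf Z}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\GC}{{\mathcal G}}
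\newcommand{\eps}{\epsilon}

\begin{document}

\title[Products of character degrees]
{Products of character degrees and the index of the Fitting subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moret\'o and Wolf proved that the index of the Fitting subgroup of a finite solvable group divides a product of $19$ irreducible character degrees. We settle the question of whether this theorem, with some absolute constant, holds for all finite groups. It does not: the alternating group of degree $n$ requires $n^{1/4+o(1)}$ degrees. Large alternating composition factors are the only obstruction, since $O(n^{1/4})$ degrees suffice for every finite group whose alternating composition factors have degree at most $n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the It\^o--Michler theorem, the index of the Fitting subgroup $\FB(G)$ of a finite group $G$ divides some product of irreducible character degrees of $G$. Let $\kappa(G)$ be the least $k\geq 1$ for which there exist $\chi_1,\ldots,\chi_k\in\Irr(G)$, not necessarily distinct, such that
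\[
|G:\FB(G)| \ \text{ divides }\ \chi_1(1)\cdots\chi_k(1).
\]
In \cite{MW}, A. Moret\'o and T. R. Wolf prove that $\kappa(G)\leq 19$ if $G$ is solvable; the constant was lowered in \cite{Y}. The three main consequences of such a bound are all known without solvability. The index $|G:\FB(G)|$ is at most a fixed power of the largest degree \cite{Gl,CHMN}. Its $p$-part is at most a fixed power of the largest $p$-part of a degree \cite{YQ}. Finally, a fixed proportion of its prime divisors divide a single degree \cite{CD}. As far as we know, it has remained open whether $\kappa(G)$ itself is bounded, even for simple groups. We refer to \cite{Mo} for a survey of questions of this kind.

If multiplicities of primes are ignored, then three characters suffice for every simple group \cite{AB}, and one suffices for $\AAA_n$ when $n\geq 15$ \cite{BW}. Our main results show that $\kappa$ is nevertheless unbounded, and determine how fast it can grow.

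\begin{thmA}
There are absolute constants $C_1,C_2>0$ such that, for $n\geq5$ and $G\in\{\AAA_n,\SSS_n\}$,
\[
C_1\,\frac{n^{1/4}}{(\log n)^{3/2}}\ \leq\ \kappa(G)\ \leq\ C_2\,\frac{n^{1/4}}{(\log n)^{1/2}}.
\]
In particular, the theorem of Moret\'o and Wolf does not extend to all finite groups, whatever the constant.
\end{thmA}

\begin{thmB}
There is an absolute constant $C_2$ with the following property. If $n\geq5$ and $G$ is a finite group with no composition factor $\AAA_d$ with $d>n$, then
\[
\kappa(G)\leq C_2\,\frac{n^{1/4}}{(\log n)^{1/2}}.
\]
\end{thmB}

It follows that $\kappa(G)=O((\log|G|)^{1/4})$ for all finite groups $G\neq1$, and that the exponent $1/4$ is best possible. We do not close the gap of a factor $\log n$ in Theorem A.

The failure of the Moret\'o--Wolf theorem can be located more precisely. Let $a(G)$ be the product of the orders of the composition factors of $G$ that are alternating of degree at least $5$, counted with multiplicity.

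\begin{thmC}
There is an absolute constant $k$ such that, for every finite group $G$, the integer $|G:\FB(G)|/a(G)$ divides a product of $k$ irreducible character degrees of $G$.
\end{thmC}

Theorems B and C rest on an idea from the recent refinement of the It\^o--Michler theorem by S. Dolfi, P. H. Tiep and Y. Zeng \cite{DTZ}, which builds on \cite{MT}. For a simple group of Lie type, they take two semisimple characters whose labels have almost coprime centralizer orders and are not defined over a proper subfield. For a given prime, apart from a few exceptions, one of the two has defect zero and is moved by the relevant field automorphisms. They pass to arbitrary groups by Clifford theory and a subset with trivial stabilizer. Since the pair of characters does not depend on the prime, the method can be run for all large primes at once.

For alternating groups, \cite{DTZ} uses a different character for each prime, which for $p\geq5$ comes from a $p$-core. We show that for small primes this cannot be avoided. The size of the $p$-core of a partition measures how unevenly its beta-numbers are distributed modulo $p$, and the large sieve prevents a set of integers from being very uneven modulo many primes. This gives the lower bound in Theorem A, which does not use the classification of finite simple groups.

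\section{Preliminaries}

We write $\nu_p$ for the $p$-adic valuation and $\log$ for the natural logarithm. Constants implied by $O$ and $\gg$ are absolute. If $N\unlhd G$ and $\chi\in\Irr(G)$ lies over $\theta\in\Irr(N)$, then $|G:I_G(\theta)|\,\theta(1)$ divides $\chi(1)$ by Clifford's theorem. We use this without comment.

We need the following published results.

\begin{thm}\label{known}
\begin{enumerate}[\rm(i)]
\item {\rm\cite{MW}} If $G$ is a finite solvable group, then $\kappa(G)\leq19$.
\item {\rm\cite{YQ}} There is an absolute integer constant $k_0$ such that, for every finite group $G$ and every prime $p$, some $\chi\in\Irr(G)$ satisfies $\nu_p(|G:\FB(G)|)\leq k_0\,\nu_p(\chi(1))$.
\item {\rm\cite{Se}} A primitive permutation group of degree $d>32$ that does not contain $\AAA_d$ has a subset with trivial setwise stabilizer.
\item {\rm\cite{GO}} If $t\geq4$, then every positive integer is the size of a $t$-core partition.
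\item {\rm(The large sieve \cite{MV})} If $g:\ZZ\to\mathbb C$ is supported on $N$ consecutive integers and $Q\geq1$, then
\[
\sum_{\zeta}\Bigl|\sum_{x\in\ZZ}g(x)\zeta^x\Bigr|^2\leq(N+Q^2)\sum_{x\in\ZZ}|g(x)|^2,
\]
where $\zeta$ runs over the complex roots of unity of order at most $Q$.
\end{enumerate}
\end{thm}

Let $\chi^\lambda$ denote the irreducible character of $\SSS_n$ labeled by the partition $\lambda$ of $n$.

\begin{lem}\label{ext}
For each $d\geq7$, let $\lambda(d)$ be a partition of $d$ that is not self-conjugate. Let $G$ be a finite group, and let $m_d$ be the multiplicity of $\AAA_d$ as a composition factor of $G$. Then $G$ has an irreducible character of degree $\prod_{d\geq7}\chi^{\lambda(d)}(1)^{m_d}$.
\end{lem}

\begin{proof}
We use induction on $|G|$ and may assume $G\neq1$. Let $N$ be a minimal normal subgroup, and let $\psi\in\Irr(G/N)$ be the character given by induction. If $N$ is not a power of some $\AAA_d$ with $d\geq7$, then $\psi$ has the required degree.

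Otherwise, the restriction $\alpha$ of $\chi^{\lambda(d)}$ to $\AAA_d$ is irreducible and extends to $\Aut(\AAA_d)=\SSS_d$. By \cite[Lemma 5]{BCLP}, the character $\alpha\times\cdots\times\alpha$ of $N$ then extends to some $\hat\alpha\in\Irr(G)$. The product $\hat\alpha\psi$ is irreducible by Gallagher's theorem \cite[Corollary 6.17]{Is}, and it has the required degree.
\end{proof}

The next proof is the usual induction on blocks, as in \cite{D}.

\begin{lem}\label{color}
Let $Y$ be a permutation group on a finite set $\Omega$. Then there is a map $\varphi:\Omega\to\ZZ/3\ZZ$ whose stabilizer $Y_\varphi$ satisfies $\nu_p(|Y_\varphi|)\leq\nu_p(a(Y))$ for all primes $p>32$.
\end{lem}

\begin{proof}
We use induction on $|\Omega|$ and may assume $Y\neq1$. Split one nontrivial orbit into the translates of a minimal block of size $d>1$, possibly the whole orbit. The stabilizer of a block induces a primitive group $X$ on it. Let $\bar\Omega$ consist of these blocks together with the remaining points of $\Omega$, and let $B$ be the kernel of $Y$ on $\bar\Omega$. Induction gives a map $\bar\varphi:\bar\Omega\to\ZZ/3\ZZ$ for $Y/B$. Set $\varphi=\bar\varphi$ outside the chosen orbit.

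Suppose first that $d\leq32$ or $X\geq\AAA_d$. Give $\varphi$ the constant value $\bar\varphi(\Delta)$ on each block $\Delta$. The group $B$ is a subdirect product of normal subgroups of copies of $X$. Thus either $|B|$ has no prime divisor greater than $32$, or every composition factor of $B$ is $\AAA_d$ or has order $2$.

In the remaining case, each block $\Delta$ has a subset $\Gamma$ as in Theorem \ref{known}(iii), and necessarily $\emptyset\neq\Gamma\neq\Delta$. Give $\varphi$ the value $\bar\varphi(\Delta)$ on $\Gamma$ and the value $\bar\varphi(\Delta)+1$ on $\Delta\smallsetminus\Gamma$. Then $Y_\varphi\cap B=1$.

In both cases $\nu_p(|Y_\varphi\cap B|)\leq\nu_p(a(B))$ for $p>32$. Moreover, the set $\varphi(\Delta)$ determines $\bar\varphi(\Delta)$, so $Y_\varphi B/B$ stabilizes $\bar\varphi$. The lemma follows since $a(Y)=a(B)\,a(Y/B)$.
\end{proof}

\section{Simple groups. I}

This section treats the symmetric and alternating groups. We prove the following two results.

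\begin{thm}\label{lower}
Let $n\geq5$, and let $\lambda^1,\ldots,\lambda^k$ be partitions of $n$ such that the odd part of $n!$ divides $\prod_j\chi^{\lambda^j}(1)$. Then $k\gg n^{1/4}(\log n)^{-3/2}$.
\end{thm}

\begin{thm}\label{upper}
For every sufficiently large $n$, there is a list of $O(n^{1/4}(\log n)^{-1/2})$ partitions $\lambda^j$ of $n$, none of them self-conjugate, such that
\[
\sum_j\nu_p\bigl(\chi^{\lambda^j}(1)\bigr)\geq\nu_p(n!)\qquad\text{for all primes }p\geq5.
\]
\end{thm}

We use the basic theory of cores from \cite[\S2.7]{JK}. Let $\lambda$ be a partition of $n$, and let $c_t(\lambda)$ be the size of its $t$-core. Exactly $(n-c_t(\lambda))/t$ hook lengths of $\lambda$ are divisible by $t$. The hook formula therefore gives
\begin{equation}\label{hook}
\nu_p\bigl(\chi^\lambda(1)\bigr)=\sum_{i\geq1}\Bigl\lfloor\frac{c_{p^i}(\lambda)}{p^i}\Bigr\rfloor .
\end{equation}
In particular,
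\begin{equation}\label{hook2}
\frac{c_p(\lambda)}p-1\leq\nu_p\bigl(\chi^\lambda(1)\bigr)\leq\frac{c_p(\lambda)}p+u_p,
\qquad\text{where } u_p:=\sum_{i\geq2}\Bigl\lfloor\frac n{p^i}\Bigr\rfloor\leq\frac n{p(p-1)}.
\end{equation}
Since $\nu_p(n!)=\lfloor n/p\rfloor+u_p$, we obtain a necessary condition. If the $p$-part of $n!$ divides $\prod_{j=1}^k\chi^{\lambda^j}(1)$, then
\begin{equation}\label{need}
\sum_{j=1}^kc_p(\lambda^j)\geq n-p-\frac{(k-1)n}{p-1}.
\end{equation}

Extend $\lambda$ by zeros, and let $\mathcal B=\{\lambda_i-i\mid i\geq1\}$ be its beta-set. Let $f_\lambda$ be the indicator function of $\mathcal B$ minus that of $\ZZ_{<0}$. It takes values in $\{0,1\}$ for $x\geq0$ and in $\{0,-1\}$ for $x<0$. It has finite support, and $\sum_xf_\lambda(x)=0$ and $\sum_xxf_\lambda(x)=n$. Also, at most $\sqrt n$ indices $i$ satisfy $\lambda_i\geq i$. Hence
\begin{equation}\label{moments}
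\sum_x|f_\lambda(x)|\leq2\sqrt n,\qquad\sum_x|f_\lambda(x)|\,\bigl|x+\tfrac12\bigr|=n.
\end{equation}
For a root of unity $\zeta\neq1$, put
\[
W_\lambda(\zeta):=\frac1{\zeta-1}+\sum_xf_\lambda(x)\zeta^x
=\frac1{\zeta-1}+\sum_{i\geq1}\bigl(\zeta^{\lambda_i-i}-\zeta^{-i}\bigr).
\]
The following identity is a Fourier form of the quadratic expression for the size of a core due to Garvan, Kim and Stanton \cite{GKS}.

\begin{lem}\label{parseval}
For every partition $\lambda$ and every $t\geq2$,
\[
c_t(\lambda)+\frac{t^2-1}{24}=\frac12\sum_{\zeta^t=1,\ \zeta\neq1}|W_\lambda(\zeta)|^2.
\]
\end{lem}

\begin{proof}
Removing a rim hook of length $t$ replaces some $x\in\mathcal B$ by $x-t$, which changes neither side. So assume that $\lambda$ is a $t$-core. Then there are integers $b_0,\ldots,b_{t-1}$ such that
\[
\mathcal B\cap(j+t\ZZ)=\{j+ty\mid y<b_j\}.
\]
The sums of $f_\lambda(x)$ and of $xf_\lambda(x)$ over $j+t\ZZ$ are $b_j$ and $jb_j+tb_j(b_j-1)/2$, respectively. Thus $\sum_jb_j=0$ and $c_t(\lambda)=\sum_j(jb_j+tb_j^2/2)$.

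Put $w_j=b_j+(2j+1-t)/(2t)$. Then $\sum_jw_j=0$, and
\[
\frac t2\sum_jw_j^2=c_t(\lambda)+\frac1{8t}\sum_j(2j+1-t)^2=c_t(\lambda)+\frac{t^2-1}{24}.
\]
If $\zeta^t=1\neq\zeta$, then $\sum_jj\zeta^j=t/(\zeta-1)$, and so $\sum_jw_j\zeta^j=W_\lambda(\zeta)$. Now apply Parseval's identity on $\ZZ/t\ZZ$.
\end{proof}

Let $t_1,\ldots,t_m\geq2$ be pairwise coprime, with product $T$. The sets of nontrivial $t_i$-th roots of unity are disjoint sets of $T$-th roots of unity. Hence Lemma \ref{parseval} gives
\begin{equation}\label{coprime}
c_{t_1}(\lambda)+\cdots+c_{t_m}(\lambda)\leq c_T(\lambda)+\frac{T^2}{24}\leq n+\frac{T^2}{24}.
\end{equation}
(For two moduli, an inequality of this kind also follows from work of Fayers \cite{F}.) This already shows that $\kappa$ is unbounded: for large $n$, a fixed set of primes requires as many characters as it has members.

\begin{prop}\label{fixed}
Let $\pi$ be a finite set of primes. Then, as $n\to\infty$,
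\[
\max_{\chi\in\Irr(\SSS_n)}\ \sum_{p\in\pi}\frac{\nu_p(\chi(1))}{\nu_p(n!)}\leq1+o(1).
\]
Hence, for large $n$, the $\pi$-part of $n!$ divides no product of fewer than $|\pi|$ irreducible character degrees of $\SSS_n$.
\end{prop}

\begin{proof}
Fix $e\geq1$. We have $c_{p^i}(\lambda)\leq c_{p^e}(\lambda)$ for $i\leq e$, so \eqref{hook} yields
\[
(p-1)\,\nu_p\bigl(\chi^\lambda(1)\bigr)\leq c_{p^e}(\lambda)+n/p^e.
\]
Sum over $p\in\pi$ and apply \eqref{coprime}. Since $(p-1)\nu_p(n!)\sim n$, the upper limit of the maximum is at most $1+|\pi|/2^e$. As $e$ is arbitrary, the first statement follows. The second follows by summing the first over the characters in the product.
\end{proof}

\begin{rem}
Explicit examples are easily obtained. Suppose that the odd part of $n!$ divides a product of four degrees of $\SSS_n$. Apply \eqref{need} and \eqref{coprime} to the primes $13,17,19,23,29$, whose product is $T=2800733$. We get $4.15\,n-101\leq4n+T^2/6$, whence $n<10^{13}$. Every irreducible character degree of $\AAA_n$ divides one of $\SSS_n$, so $\kappa(\AAA_n)\geq5$ for all $n\geq10^{13}$.
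\end{rem}

The error term in \eqref{coprime} grows too quickly with the number of primes to give Theorem \ref{lower}. The large sieve removes this difficulty.

\begin{prop}\label{sieve}
Let $\lambda$ be a partition of $n$, and let $Q$ be an integer with $2\leq Q\leq\sqrt n$. Then
\[
\sum_{p\leq Q,\ p\text{ prime}}c_p(\lambda)\leq11\bigl(n\log n+Q^2\sqrt n\bigr).
\]
\end{prop}

\begin{proof}
Let $\|\cdot\|$ be the $\ell^2$-norm on the set of roots of unity of prime order at most $Q$. By Lemma \ref{parseval}, the sum to be estimated is at most $\|W_\lambda\|^2/2$. Set
\[
I_0=\bigl\{x\in\ZZ:|x+\tfrac12|<Q^2\bigr\},\qquad
I_j=\bigl\{x\in\ZZ:2^{j-1}Q^2\leq|x+\tfrac12|<2^jQ^2\bigr\}\quad(j\geq1).
\]
By \eqref{moments}, the support of $f_\lambda$ lies in $I_0\cup\cdots\cup I_J$ for some $J\leq\log_2n$. Put
\[
F_j(\zeta)=\sum_{x\in I_j}f_\lambda(x)\zeta^x,\qquad
n_j=\sum_{x\in I_j}|f_\lambda(x)|\,\bigl|x+\tfrac12\bigr|,
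\]
so that $\sum_jn_j=n$.

The set $I_j$ is contained in a set of $2^{j+1}Q^2$ consecutive integers, and $|f_\lambda|^2=|f_\lambda|$. So Theorem \ref{known}(v) and \eqref{moments} give $\|F_0\|^2\leq6Q^2\sqrt n$ and, for $j\geq1$,
\[
\|F_j\|^2\leq(2^{j+1}+1)Q^2\cdot\frac{n_j}{2^{j-1}Q^2}\leq5n_j.
\]
By the Cauchy--Schwarz inequality, $\|F_1+\cdots+F_J\|^2\leq5Jn$. Lemma \ref{parseval}, applied to the empty partition, shows that the function $1/(\zeta-1)$ has squared norm $\sum_{p\leq Q}(p^2-1)/12\leq Q^3/12$. Therefore
\[
\frac12\|W_\lambda\|^2\leq\frac32\Bigl(6Q^2\sqrt n+5n\log_2n+\frac{Q^3}{12}\Bigr)
\leq11\bigl(n\log n+Q^2\sqrt n\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Since $k\geq1$, we may assume that $n$ is large. Put $Q=\lfloor n^{1/4}(\log n)^{1/2}\rfloor$. We may also assume that $k\leq Q/10$. Then \eqref{need} gives $\sum_jc_p(\lambda^j)\geq n/2$ for every prime $p$ with $Q/2<p\leq Q$. The number $m$ of these primes satisfies $m\gg Q/\log n$. Summing over them and applying Proposition \ref{sieve} to each $\lambda^j$, we obtain
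\[
mn/2\leq22\,kn\log n.
\]
Thus $k\gg Q/(\log n)^2$, as required.
\end{proof}

For fixed $p$, the $p$-core of a random partition of $n$ has size of order $\sqrt n$; see \cite{AS}. To prove Theorem \ref{upper} we need a lower bound of order $p\sqrt n$ that is uniform in $p$. We obtain it by perturbing a staircase at random.

\begin{proof}[Proof of Theorem \ref{upper}]
(a) Let $h$ be maximal with $2h^2+2h+2\leq n$. Then $h\sim\sqrt{n/2}$ and $2h+2\leq n-2h^2\leq6h+5$. Given signs $s_1,\ldots,s_h\in\{\pm1\}$, put $\delta_{2j}=(1+s_j)/2$ and $\delta_{2j+1}=(1-s_j)/2$, and define
\[
\lambda_1=n-2h^2,\qquad\lambda_i=2h+1-i+\delta_i\quad(2\leq i\leq2h+1).
\]
This sequence is weakly decreasing and $\sum_{i\geq2}\lambda_i=2h^2$, so $\lambda$ is a partition of $n$. It is not self-conjugate, as $\lambda_1$ exceeds the number of its parts. All its hook lengths are at most $8h+5$. Hence
\begin{equation}\label{largep}
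\nu_p\bigl(\chi^\lambda(1)\bigr)=\nu_p(n!)\qquad\text{for all primes }p>8h+5.
\end{equation}

\smallskip
(b) Choose the signs independently and uniformly, and fix a prime $p$ with $5\leq p\leq8h+5$. Regard the complex functions on the nontrivial $p$-th roots of unity as a real inner product space, with $\|v\|^2=\frac12\sum_\zeta|v(\zeta)|^2$. By Lemma \ref{parseval},
\[
X:=\|W_\lambda\|^2=c_p(\lambda)+(p^2-1)/24.
\]
Put $y_j=2h-1-4j$. The beta-numbers of rows $2j$ and $2j+1$ are $y_j+3,\,y_j$ if $s_j=1$, and $y_j+2,\,y_j+1$ if $s_j=-1$. Thus
\[
W_\lambda=v_0+\sum_{j=1}^hs_jv_j,\qquad
v_j(\zeta)=\tfrac12\,\zeta^{y_j}(1-\zeta-\zeta^2+\zeta^3)\quad(1\leq j\leq h),
\]
where $v_0$ does not depend on the signs. The polynomial $1-\zeta-\zeta^2+\zeta^3$ vanishes at $1$ and has degree less than $p$, so Parseval's identity gives $\|v_j\|^2=p/2$ for $j\geq1$.

Put $s_0=1$ and $A=\sum_{j=0}^h\|v_j\|^2$. Then $X=A+2\sum_{i<j}s_is_j\langle v_i,v_j\rangle$, and therefore
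\[
\EE X=A\geq ph/2,\qquad\EE X^2=A^2+4\sum_{i<j}\langle v_i,v_j\rangle^2\leq3A^2.
\]
Since $e^{-x}\leq1-x+x^2/2$ for $x\geq0$, it follows that $\EE\,e^{-\tau X/A}\leq e^{-\tau+3\tau^2/2}$ for $\tau>0$. Take $\tau=1/30$. By Markov's inequality, independent copies $X_1,\ldots,X_k$ of $X$ satisfy
\begin{equation}\label{tail}
\mathbb P\bigl(X_1+\cdots+X_k\leq9kA/10\bigr)\leq e^{-k/600}.
\end{equation}

\smallskip
(c) Let $k=\lceil n^{1/4}(\log n)^{-1/2}\rceil$. For large $n$ we have $(8h+5)e^{-k/600}<1$. Hence there are partitions $\lambda^1,\ldots,\lambda^k$ as in (a) for which the event in \eqref{tail} fails for every prime $p$ with $5\leq p\leq8h+5$. For these primes and large $n$, \eqref{hook2} gives
\[
\sum_{j=1}^k\nu_p\bigl(\chi^{\lambda^j}(1)\bigr)\geq k\Bigl(\frac{9h}{20}-\frac{8h+5}{24}-1\Bigr)\geq\frac{kh}{10}.
\]
Now $\nu_p(n!)\leq n/(p-1)$. Together with \eqref{largep}, this shows that $\lambda^1,\ldots,\lambda^k$ satisfy the required inequality for all primes $p\geq5$ with
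\[
p\geq P:=1+\frac{10n}{kh}=O\bigl(n^{1/4}(\log n)^{1/2}\bigr).
\]

\smallskip
(d) There remain $O(n^{1/4}(\log n)^{-1/2})$ primes $p$ with $5\leq p<P$, and we may assume $P\leq n/2$. For each of them, Theorem \ref{known}(iv) provides a $p$-core $\mu$ of size $n-p$. After conjugating $\mu$ if necessary, $\mu_1$ is at least the number of parts of $\mu$. Then $\lambda=(\mu_1+p,\mu_2,\ldots)$ is not self-conjugate. Exactly one of its hook lengths is divisible by $p$, and that length is $p$. So
\[
\nu_p\bigl(\chi^\lambda(1)\bigr)=\nu_p(n!)-1\geq\nu_p(n!)/2.
\]
Adding two copies of $\lambda$ to the list for each such $p$ completes the proof.
\end{proof}

\section{Simple groups. II}

For the groups of Lie type, three characters handle all primes $p\geq5$. The construction is that of \cite[proof of Theorem 4.4]{DTZ}, with small changes in the choice of the elements.

\begin{thm}\label{lie}
All but finitely many simple groups $S$ of Lie type have characters $\alpha_1,\alpha_2,\alpha_3\in\Irr(S)$ such that, for every prime $p\geq5$,
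\begin{enumerate}[\rm(i)]
\item $\nu_p(|S|)\leq\nu_p\bigl(\alpha_1(1)\alpha_2(1)\alpha_3(1)\bigr)$, and
\item $\nu_p\bigl(|I_{\Aut(S)}(\alpha_1):S|\bigr)\leq\nu_p(|S|)$.
\end{enumerate}
\end{thm}

\begin{proof}
We discard finitely many groups whenever convenient. Let $S$ be defined over the field with $q=r^f$ elements, $r$ prime; for the Suzuki and Ree groups, $f$ is odd. Write $S=[H,H]$, where $H=\GC^F$ with $\GC$ simple of adjoint type. Let $L=(\GC^*)^{F^*}$ be the dual group, and put $z=|\ZB(L)|=|H:S|$. We take $\alpha_3$ to be the Steinberg character, which gives (i) for $p=r$.

Each semisimple class $s^L$ labels a semisimple character $\chi_s\in\Irr(H)$ of degree $|L:\CB_L(s)|_{r'}$, and distinct classes give distinct characters; see \cite{C}. The products of $\chi_s$ with the linear characters of $H/S$ are the characters $\chi_{sy}$ with $y\in\ZB(L)$. If the order of $s$ is prime to $z$, then $sy$ is not conjugate to $s$ for $y\neq1$, and so $(\chi_s)_S$ is irreducible.

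\smallskip
(a) Assume first that $S$ is not $\PSL_2(q)$, $\PSL_3(q)$, $\PSU_3(q)$ or $\PSp_4(q)$. For $i=1,2$, let $e_i$ be as in the table below. Let $\ell_i$ be a prime modulo which $r$ has order $e_if$. As $e_if\geq3$, such a prime exists by \cite{Zs} unless $r^{e_if}=64$, which excludes finitely many $S$. We have $\ell_i\nmid z$. Choose $s_i\in L$ of order $\ell_i$, and put
\[
\alpha_i=(\chi_{s_i})_S,\qquad m_i=|\CB_L(s_i)|_{r'}.
\]
In the table, $\Phi_j$ is the $j$-th cyclotomic polynomial evaluated at $q$. In the first row, $\eps=1$ for linear groups and $\eps=-1$ for unitary groups. If $\eps=1$ then $e(j)=j$. If $\eps=-1$ then $e(j)$ is $2j$, $j$ or $j/2$, according as $j$ is odd, $j\equiv0\pmod4$ or $j\equiv2\pmod4$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l|l}
\text{type}&e_1,\ e_2&m_1&m_2\\ \hline
A^\eps_{n-1},\ n\geq4&e(n),\ e(n-1)&(q^n-\eps^n)/(q-\eps)&q^{n-1}-\eps^{n-1}\\
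B_n,C_n,\ n\geq3\text{ odd}&2n,\ n&q^n+1&q^n-1\\
B_n,C_n,\ n\geq4\text{ even}&2n,\ 2n-2&q^n+1&(q^{n-1}+1)(q^2-1)\\
D_n,\ n\geq5\text{ odd}&2n-2,\ n&(q^{n-1}+1)(q+1)&q^n-1\\
D_n,\ n\geq4\text{ even}&2n-2,\ n-1&(q^{n-1}+1)(q+1)&(q^{n-1}-1)(q-1)\\
{}^2D_n,\ n\geq4&2n,\ 2n-2&q^n+1&(q^{n-1}+1)(q-1)\\
{}^2B_2&4,\ 1&\text{a divisor of }\Phi_4&\Phi_1\\
{}^2G_2&6,\ 1&\text{a divisor of }\Phi_6&\Phi_1\\
{}^2F_4&12,\ 6&\text{a divisor of }\Phi_{12}&\Phi_6\\
G_2&6,\ 3&\Phi_6&\Phi_3\\
{}^3D_4&12,\ 6&\Phi_{12}&\text{prime to }\Phi_{12}\\
F_4&12,\ 8&\Phi_{12}&\Phi_8\\
E_6&9,\ 12&\Phi_9&\Phi_3\Phi_{12}\\
{}^2E_6&18,\ 12&\Phi_{18}&\Phi_6\Phi_{12}\\
E_7&14,\ 7&q^7+1&q^7-1\\
E_8&30,\ 24&\Phi_{30}&\Phi_{24}
\end{array}
\]
For the classical groups, $m_i$ is read off from the eigenvalues of $s_i$ on the natural module. For the exceptional groups, see \cite[Lemma 2.3]{MT} and part (c) of the proof of \cite[Theorem 4.4]{DTZ}.

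In the first row $\gcd(m_1,m_2)=\gcd(n,q-\eps)=z$. In the other rows, neither $\gcd(m_1,m_2)$ nor $z$ has a prime divisor $p\geq5$. Both $m_1$ and $m_2$ divide $|L|$. So for $p\geq5$ with $p\neq r$ we get
\[
\nu_p\bigl(\alpha_1(1)\alpha_2(1)\bigr)=2\nu_p(|L|)-\nu_p(m_1)-\nu_p(m_2)
\geq\nu_p(|L|)-\nu_p(z)=\nu_p(|S|).
\]
This proves (i).

\smallskip
(b) For $S=\PSL_2(q)$ with $f\geq2$, $\PSL_3(q)$, $\PSU_3(q)$ and $\PSp_4(q)$, define $\alpha_1$ as in (a), with $e_1=2$, $3$, $6$ and $4$, respectively. The corresponding degrees are
\[
q-1,\qquad(q-1)(q^2-1),\qquad(q+1)(q^2-1),\qquad(q^2-1)^2.
\]
By the known character tables, for large $q$ these groups have an irreducible character $\alpha_2$ of degree $q+1$, $q^3-1$, $q^3+1$ and $q^4-1$, respectively. So (i) holds. For $\PSL_2(r)$, take any irreducible characters of degrees $r-1$ and $r+1$. Here (ii) is trivial, since $|\Out(S)|=2$.

\smallskip
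(c) It remains to prove (ii) when $\alpha_1=(\chi_{s_1})_S$. The group $I=I_{\Aut(S)}(\alpha_1)$ contains $H$. Suppose that a prime $p\geq5$ divides $|I:H|$. By \cite[Theorem 2.5.12]{GLS}, we have $p\mid f$, and $\Aut(S)/H$ has a unique subgroup of order $p$. It is generated by a field automorphism, induced by a Steinberg endomorphism $\sigma$ of $\GC$ with $\sigma^p=F$. Thus $\sigma$ fixes $\alpha_1$.

By Gallagher's theorem, $\chi_{s_1}^\sigma=\chi_{s_1y}$ for some $y\in\ZB(L)$. On the other hand, $\sigma$ permutes the semisimple characters according to the action of the dual endomorphism $\sigma^*$ on their labels. This action preserves element orders, so $y=1$ and the class of $s_1$ is $\sigma^*$-stable. By the Lang--Steinberg theorem, $\ell_1$ divides the order of $(\GC^*)^{\sigma^*}$, which is a group of the same type as $L$ over the field with $r^{f/p}$ elements.

The order formulas now show that $\ell_1$ divides $r^{jf/p}-1$ for some $j$ with $1\leq j\leq4e_1$. This is impossible, because $r$ has order $e_1f>jf/p$ modulo $\ell_1$.

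Hence $\nu_p(|I:S|)=\nu_p(z)$ for all $p\geq5$. This is zero unless $S$ has type $A_{n-1}^\eps$ with $n\geq5$. In that case $z$ divides $q-\eps$, which divides $|S|$.
\end{proof}

\section{Proof of Theorem C}

Call a non-abelian simple group \emph{generic} if it is of Lie type, is not isomorphic to an alternating group, and satisfies the conclusion of Theorem \ref{lie}. By the classification, only finitely many non-abelian simple groups are neither generic nor alternating. Fix an integer $p_0\geq32$ such that
\begin{itemize}
\item no prime greater than $p_0$ divides $|\Aut(S)|$ for any of these finitely many groups $S$;
\item Theorem \ref{upper} holds for all $n>p_0$.
\end{itemize}
For a positive integer $m$, write $m^*=\prod_{p>p_0}p^{\nu_p(m)}$. Since $a(G)^*$ divides $a(G)$, Theorem C is a consequence of the following statement.

\begin{prop}\label{reduction}
There is an absolute constant $k_1$ such that, for every finite group $G$, the integer $|G:\FB(G)|/a(G)^*$ divides a product of $k_1$ irreducible character degrees of $G$.
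\end{prop}

\begin{proof}
(a) Assume first that the solvable radical of $G$ is trivial. We find $\chi_0,\ldots,\chi_3\in\Irr(G)$ such that
\begin{equation}\label{seven}
|G|^*\ \text{ divides }\ a(G)^*\,\chi_0(1)\bigl(\chi_1(1)\chi_2(1)\chi_3(1)\bigr)^2.
\end{equation}
We may assume $G\neq1$. The socle of $G$ is a product $N=S_1\times\cdots\times S_t$ of non-abelian simple groups, and $\CB_G(N)=1$. Let $K$ be the kernel of the action of $G$ on $\Omega=\{S_1,\ldots,S_t\}$, and put $Y=G/K$. Then
\[
N\leq K\leq\Aut(S_1)\times\cdots\times\Aut(S_t).
\]

A non-abelian simple group has at least three distinct irreducible character degrees \cite[Theorem 12.15]{Is}. For each isomorphism type, fix three of them and index them by $\ZZ/3\ZZ$. Let $\varphi:\Omega\to\ZZ/3\ZZ$ be given by Lemma \ref{color}. Choose $\theta_0\in\Irr(N)$ whose factor on $S_i$ has the degree indexed by $\varphi(S_i)$, and let $\chi_0\in\Irr(G)$ lie over $\theta_0$. The image of $I_G(\theta_0)$ in $Y$ lies in $Y_\varphi$, so $|Y:Y_\varphi|$ divides $\chi_0(1)$. Hence
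\begin{equation}\label{top}
|Y|^*\ \text{ divides }\ a(Y)^*\chi_0(1).
\end{equation}

For $j=1,2,3$, let $\theta_j\in\Irr(N)$ have as its factor on $S_i$ the character $\alpha_j$ of Theorem \ref{lie} if $S_i$ is generic, and the principal character otherwise. Let $\chi_j\in\Irr(G)$ lie over $\theta_j$. Let $M$ be the product of the numbers $|S_i|^*$ over the generic factors. Then $|N|^*=a(N)^*M$, and $M$ divides $\theta_1(1)\theta_2(1)\theta_3(1)$ by Theorem \ref{lie}(i).

If $S_i$ is not generic, then $|\Out(S_i)|^*=1$. So $|I_K(\theta_1):N|^*$ divides $M$ by Theorem \ref{lie}(ii), and therefore
\[
|K|^*\ \text{ divides }\ |K:I_K(\theta_1)|\cdot M^2\cdot a(N)^*.
\]
As $K\unlhd G$, the number $|K:I_K(\theta_1)|\,\theta_1(1)$ divides $\chi_1(1)$. Thus $|K|^*$ divides $a(N)^*(\chi_1(1)\chi_2(1)\chi_3(1))^2$. Since $a(N)a(Y)$ divides $a(G)$, this and \eqref{top} give \eqref{seven}.

\smallskip
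(b) Now let $G$ be arbitrary, with solvable radical $R$. Then $\FB(R)=\FB(G)$ and $a(G/R)=a(G)$. By Theorem \ref{known}(i), $|R:\FB(G)|$ divides a product of $19$ irreducible character degrees of $R$, and hence a product of $19$ irreducible character degrees of $G$. By (a), $|G:R|^*/a(G)^*$ divides a product of $7$ such degrees.

These $26$ degrees account for all primes $p>p_0$. Each prime $p\leq p_0$ is accounted for by $k_0$ further degrees, by Theorem \ref{known}(ii). So we may take $k_1=26+k_0p_0$.
\end{proof}

\section{Proof of Theorem A and of Theorem B}

\begin{proof}[Proof of Theorem B]
The function $x^{1/4}(\log x)^{-1/2}$ is bounded below by a positive constant for $x\geq5$, and it is increasing for $x\geq8$. By Proposition \ref{reduction}, it therefore suffices to show that $a(G)^*$ divides a product of $O(n^{1/4}(\log n)^{-1/2})$ irreducible character degrees of $G$.

The composition factors $\AAA_d$ with $d\leq p_0$ contribute nothing to $a(G)^*$. For each $d$ with $p_0<d\leq n$, take the list of partitions of $d$ given by Theorem \ref{upper}. After adding copies of the partition $(d)$, we may assume that all these lists have the same length
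\[
k=O\bigl(n^{1/4}(\log n)^{-1/2}\bigr).
\]
Denote the list for $d$ by $\lambda^1(d),\ldots,\lambda^k(d)$, and set $\lambda^j(d)=(d)$ for all other $d\geq7$. None of these partitions is self-conjugate, and $|\AAA_d|^*$ divides $\prod_j\chi^{\lambda^j(d)}(1)$ whenever $7\leq d\leq n$.

Let $m_d$ be the multiplicity of $\AAA_d$ as a composition factor of $G$. By Lemma \ref{ext}, for each $j$ there is $\psi_j\in\Irr(G)$ of degree $\prod_{d\geq7}\chi^{\lambda^j(d)}(1)^{m_d}$. Hence $a(G)^*=\prod_d(|\AAA_d|^*)^{m_d}$ divides $\psi_1(1)\cdots\psi_k(1)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The upper bound is a special case of Theorem B. For the lower bound, note that $\FB(G)=1$ and that every irreducible character degree of $G$ divides one of $\SSS_n$. So the odd part of $n!$ divides a product of $\kappa(G)$ irreducible character degrees of $\SSS_n$, and Theorem \ref{lower} applies.
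\end{proof}

\begin{thebibliography}{CHMN}

\bibitem[AB]{AB} D. Alvis and M. J. J. Barry, Character degrees of simple groups, \emph{J. Algebra} \textbf{140} (1991), 116--123.

\bibitem[AS]{AS} A. Ayyer and S. Sinha, The size of $t$-cores and hook lengths of random cells in random partitions, \emph{Ann. Appl. Probab.} \textbf{33} (2023).

\bibitem[BW]{BW} M. J. J. Barry and M. B. Ward, On a conjecture of Alvis, \emph{J. Algebra} \textbf{294} (2005), 136--155.

\bibitem[BCLP]{BCLP} M. Bianchi, D. Chillag, M. L. Lewis and E. Pacifici, Character degree graphs that are complete graphs, \emph{Proc. Amer. Math. Soc.} \textbf{135} (2007), 671--676.

\bibitem[C]{C} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem[CD]{CD} C. Casolo and S. Dolfi, Prime divisors of irreducible character degrees and of conjugacy class sizes in finite groups, \emph{J. Group Theory} \textbf{10} (2007), 571--583.

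\bibitem[CHMN]{CHMN} J. P. Cossey, Z. Halasi, A. Mar\'oti and H. N. Nguyen, On a conjecture of Gluck, \emph{Math. Z.} \textbf{279} (2015), 1067--1080.

\bibitem[D]{D} S. Dolfi, Orbits of permutation groups on the power set, \emph{Arch. Math.} \textbf{75} (2000), 321--327.

\bibitem[DTZ]{DTZ} S. Dolfi, P. H. Tiep and Y. Zeng, Degrees of $p$-rational characters and normality of Sylow $p$-subgroups, arXiv:2607.01706.

\bibitem[F]{F} M. Fayers, A generalisation of core partitions, \emph{J. Combin. Theory Ser. A} \textbf{127} (2014), 58--84.

\bibitem[GKS]{GKS} F. Garvan, D. Kim and D. Stanton, Cranks and $t$-cores, \emph{Invent. Math.} \textbf{101} (1990), 1--17.

\bibitem[Gl]{Gl} D. Gluck, The largest irreducible character degree of a finite group, \emph{Canad. J. Math.} \textbf{37} (1985), 442--451.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

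\bibitem[GO]{GO} A. Granville and K. Ono, Defect zero $p$-blocks for finite simple groups, \emph{Trans. Amer. Math. Soc.} \textbf{348} (1996), 331--347.

\bibitem[Is]{Is} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem[JK]{JK} G. James and A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan, The large sieve, \emph{Mathematika} \textbf{20} (1973), 119--134.

\bibitem[Mo]{Mo} A. Moret\'o, Methods and questions in character degrees of finite groups, arXiv:2209.09221.

\bibitem[MT]{MT} A. Moret\'o and P. H. Tiep, Prime divisors of character degrees, \emph{J. Group Theory} \textbf{11} (2008), 341--356.

\bibitem[MW]{MW} A. Moret\'o and T. R. Wolf, Orbit sizes, character degrees and Sylow subgroups, \emph{Adv. Math.} \textbf{184} (2004), 18--36.

\bibitem[Se]{Se} \'A. Seress, Primitive groups with no regular orbits on the set of subsets, \emph{Bull. London Math. Soc.} \textbf{29} (1997), 697--704.

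\bibitem[Y]{Y} Y. Yang, Orbits of the actions of finite solvable groups, \emph{J. Algebra} \textbf{321} (2009), 2012--2021.

\bibitem[YQ]{YQ} Y. Yang and G. Qian, On $p$-parts of character degrees and conjugacy class sizes of finite groups, \emph{Adv. Math.} \textbf{328} (2018), 356--366.

\bibitem[Zs]{Zs} K. Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
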